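\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bc}{\mathbf c}
\newcommand{\sT}{\mathsf T}
\newcommand{\sd}{\mathsf d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tL}{\widetilde L}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Solitons at polynomially small random coupling]{Diffusion of nonlinear Schr\"odinger solitons at polynomially small random coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

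\begin{abstract}
We study a soliton of the nonlinear Schr\"odinger equation in a static potential $\lambda V(hx)$, in dimension $N\le3$. Data at distance $\ep\in[h^2,h]$ from a soliton are shown to stay $O(\ep)$-close in $L^2$ to a soliton obeying Newton's law, up to small errors, for times of order $1/\ep$. This reaches $h^{-2}$, beyond the Ehrenfest time $|\log h|/h$. For mixing random potentials that contain scatterers of continuously distributed strength, we then prove that the momentum of the soliton converges to a diffusion on a sphere ($N=2,3$) and that its position converges to a Brownian motion ($N=3$). These limits hold whenever $\lambda\to0$ with $\lambda\ge h^\theta$, $\theta<1/4$. They were previously known only for $\lambda$ larger than a negative power of $|\log h|$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Earlier results and heuristic discussion}

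A soliton in a potential $V(hx)$, $h\ll1$, moves approximately like a classical particle. This was proved for times of order $1/h$ by Bronski and Jerrard \cite{BJ} and by Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}; see \cite{AC} for a recent extension. Holmer and Zworski \cite{HZ} and Abou Salem \cite{A} reached times of order $|\log h|/h$. Longer times are known in special situations. A slow soliton in a confining potential is followed in \cite{JFGS} for times up to $h^{-3/2}$. A slow soliton in a weak Schwartz potential is followed in \cite{BM} for all polynomial times, under spectral hypotheses that give dispersive decay. Neither setting includes a soliton of speed $O(1)$ in a stationary random medium.

A classical particle in a weak random potential $\lambda V$ has a momentum that diffuses on the time scale $\lambda^{-2}$ \cite{KP,DGL,KR1}. In dimension $N\ge3$ its position is Brownian on somewhat longer scales \cite{KR2}. Abou Salem and Sulem \cite{AS} obtained both limits for a soliton in the potential $\lambda V(hx)$, under the respective conditions
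\begin{equation}\label{eq:old}
|\log h|\,\lambda^{3/2+\tilde\alpha}\to\infty,\qquad |\log h|\,\lambda^{1+\tilde\alpha}\to\infty\qquad(\tilde\alpha>0).
\end{equation}
So $h$ has to be exponentially small in a power of $1/\lambda$. We know of no later improvement. Our aim is to replace \eqref{eq:old} by a power law.

There are two obstacles, which we describe heuristically. First, the usual Lyapunov functional measures the energy of the radiation in the frame of the soliton. That frame is accelerated, and Gronwall's lemma gives a growth $e^{C\lambda ht}$. Second, the classical motion is expected to be chaotic, so that a polynomially small error separates the soliton from the classical path long before diffusion sets in. One also cannot simply insert the errors into the martingale argument of \cite{KP}. They are produced by radiation, which travels ahead of the soliton, and so they depend on parts of the medium that the soliton has not yet visited.

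\subsection{Description of the problem}\label{sec:problem}

We consider
\begin{equation}\label{eq:NLS}
i\partial_t\psi=(-\Delta+\lambda V(hx))\psi-f(\psi),\qquad x\in\R^N,\quad \lambda\in[0,1],
\end{equation}
where $V$ is real and, for the moment,
\begin{equation}\label{eq:power}
f(\psi)=|\psi|^s\psi,\qquad 1\le s<4/N,\qquad N\le3 .
\end{equation}
Let $\eta_\mu$ be the positive radial solution of $(-\Delta+\mu)\eta_\mu=f(\eta_\mu)$. Fix $\mu_0>0$, $v_0\in\R^N$ and $\gamma_0\in\R$. The initial datum $\psi_0$ is deterministic and satisfies
\begin{equation}\label{eq:data}
\|\psi_0-e^{i(\gamma_0+v_0\cdot x/2)}\eta_{\mu_0}\|_{H^1}\le\ep,\qquad h^2\le\ep\le h .
\end{equation}
Our first result holds for each individual potential.

\begin{theorem}\label{th:1}
Assume \eqref{eq:power} and $\|V\|_{C^4}\le C_V$. There are $h_0,c,C>0$, depending only on $f,\mu_0,v_0,C_V$, with the following property. If $h\le h_0$ and \eqref{eq:data} holds, then for $0\le t\le c/\ep$
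\begin{equation}\label{eq:dec}
\psi(x,t)=e^{i(\gamma(t)+v(t)\cdot y/2)}\big(\eta_\mu(y)+w(y,t)\big),\qquad y=x-a(t),
\end{equation}
with a constant $\mu=\mu_0+O(\ep)$ and
\begin{equation}\label{eq:wbd}
\|w(t)\|_{L^2}\le C\ep,\qquad \|w(t)\|_{H^1}\le C\ep(1+\lambda ht).
\end{equation}
The parameters satisfy $|a(0)|+|v(0)-v_0|\le C\ep$ and
\begin{gather*}
\dot a=v+O(\ep^2),\qquad \dot v=-2\lambda h\nabla V(ha)+O(\ep^2+\lambda h^3),\\
\dot\gamma=\mu+\tfrac14|v|^2-\lambda V(ha)+O(h^2).
\end{gather*}
\end{theorem}

For $\ep=h^2$, and in particular for exact soliton data, the time of validity is $c/h^2$. The $H^1$ error is $O(h)$ throughout. Nothing is assumed about internal modes, resonances or dispersive decay.

We now let $V$ be random, and make two assumptions.
\begin{itemize}
\item[(B1)] \emph{Mixing.} $V$ is stationary and centered, and $\|V\|_{C^4}\le C_V$ almost surely. The coefficient $\sup|\bP(B|A)-\bP(B)|$, taken over $r>0$ and over events $A$, $B$ determined by $V$ on $\{|x|<r\}$ and on $\{|x|\ge r+\varrho\}$, decays faster than any power of $\varrho$. The covariance $R(x)=4\bE[V(x)V(0)]$ is a Schwartz function, and $\widehat R$ does not vanish identically on any hyperplane through $0$.

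\item[(B2)] \emph{Scatterers.} We have
\[
V(x)=V_0(x)+\sum_j\xi_j\,\phi(x-p_j).
\]
Here $\phi\in C_c^\infty$ is real, and $\widehat\phi$ does not vanish identically on any hyperplane through $0$. The set $\{p_j\}$ is a nonempty stationary point process with $|p_j-p_k|\ge1/r_0$ for $j\ne k$, whose restrictions to two sets at distance greater than $r_0$ are independent. Given $V_0$ and $\{p_j\}$, the $\xi_j$ are independent and uniform on $[-1,1]$.
\end{itemize}
Up to smoothness, (B1) is the hypothesis of \cite{AS,KR1,KR2}. For an example, take $V_0=0$, any $\phi$ with $\int\phi\ne0$, and the points of a Poisson process that have no other point within distance $1$. One may add to this example any independent $V_0$ satisfying (B1), since uniform mixing coefficients are subadditive over independent fields \cite{Br}. As $\phi$ may be arbitrarily small, such potentials are dense in the class (B1). Bounded i.i.d.\ strengths whose law dominates a multiple of Lebesgue measure on some interval are also covered: thin the point process, rescale $\phi$, and put the remainder into $V_0$.

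Let $\underline v(t)$ be the diffusion on the sphere $|v|=|v_0|$ that starts at $v_0$ and has generator
\[
\mathcal L=\sum_{i,j}\partial_{v_i}D_{ij}(v)\partial_{v_j},\qquad
D_{ij}(v)=-\frac1{2|v|}\int_\R\partial_i\partial_jR\Big(\frac{tv}{|v|}\Big)\,dt .
\]
Put $\underline X(t)=\int_0^t\underline v$. We fix $\kappa>0$ and work in the regime
\begin{equation}\label{eq:regime}
\lambda\to0,\qquad h\le\lambda^{4+\kappa},\qquad \ep=h\lambda^{4+\kappa}.
\end{equation}

\begin{theorem}\label{th:2}
Let $N\in\{2,3\}$ and $v_0\neq0$. Assume \eqref{eq:power}, \eqref{eq:data}, (B1), (B2) and \eqref{eq:regime}. Then, for every $T>0$, the process
\[
\Big(\lambda^2h\,a\big(\tfrac t{h\lambda^2}\big),\ v\big(\tfrac t{h\lambda^2}\big)\Big)_{0\le t\le T}
\]
converges in law in $C([0,T];\R^{2N})$ to $(\underline X,\underline v)$.
\end{theorem}

Let $\chi_j$ be the mean-zero solution of $\mathcal L\chi_j=-v_j$ on the sphere $|v|=|v_0|$, and let $d_{ij}$ be the average of $v_i\chi_j$ over this sphere. For $\varphi\in C_c^\infty(\R^3\times(\R^3\setminus\{0\}))$, let $\bar\varphi(t,x)$ solve $\partial_t\bar\varphi=\sum d_{ij}\partial_i\partial_j\bar\varphi$, with $\bar\varphi(0,x)$ equal to the average of $\varphi(x,\cdot)$ over the sphere.

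\begin{theorem}\label{th:3}
Let $N=3$ in Theorem \ref{th:2}. There is $b_0>0$ such that, for $0<b<b_0$ and $0<t_0<T$,
\[
\sup_{t_0\le t\le T}\Big|\bE\,\varphi\Big(\lambda^{2+b}h\,a\big(\tfrac t{h\lambda^{2+2b}}\big),\ v\big(\tfrac t{h\lambda^{2+2b}}\big)\Big)-\bar\varphi(t,0)\Big|\longrightarrow0 .
\]
\end{theorem}

\begin{remark}
Each condition in \eqref{eq:old} implies $h\le\lambda^{4+\kappa}$, and \eqref{eq:regime} also allows $\lambda=h^\theta$ for every $\theta\in(0,1/4)$. We do not claim that $1/4$ is optimal. The gain has a price. We need (B2), four derivatives of $V$, and data that are closer to a soliton than the $O(h)$ of \cite{AS}, by a power of $\lambda$. We treat only static potentials, and only the range \eqref{eq:power}, in which the differential of $f$ is locally Lipschitz. For $\ep=h$, Theorem \ref{th:1} gives nothing new.
\end{remark}

We use the modulation method of \cite{W,FGJS,AS} and adiabatic correctors of a standard kind (compare \cite{BM}), together with two further ingredients.

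The first is a quadratic form that is conserved by the linearized flow and equals the mass up to a localized term. It is the number of quasiparticles in the sense of Bogoliubov \cite{Bo}. Real potentials conserve mass, so they affect this form only near the soliton. There, in the accelerated frame, the potential is $O(h^2)$. The growth rate thus drops from $\lambda h$ to $O(\ep)$.

The second is a comparison of laws rather than of paths. Given the path of the soliton, the radiative errors depend on the medium with a small Lipschitz constant. We absorb them by changing the strengths of a few scatterers along the path, and we show that this change almost preserves the probability measure. The argument is in the spirit of Ramer's anticipating change of variables \cite{Ra} and of the couplings by control in \cite{KNS}. The role of self-avoidance goes back to \cite{KP,KR1}.

Section \ref{sec:general} states the results for general nonlinearities. Section \ref{sec:prelim} constructs the quadratic form. Section \ref{sec:long} proves Theorem \ref{th:1}, and Section \ref{sec:limit} proves the limit theorems. Two probabilistic lemmas are proved in the appendices.

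\subsection{Notation}
\begin{itemize}
\item $\la u,u'\ra=\mathrm{Re}\int u\overline{u'}$, $\|\cdot\|$ is the $L^2$ norm, and $\la y\ra=(1+|y|^2)^{1/2}$. Operators are real-linear, and adjoints refer to $\la\cdot,\cdot\ra$.
\item $A\lesssim B$ means $A\le CB$, with $C$ independent of $h,\lambda,\ep,t$.
\item Let $q=2+4/N$. With suprema over intervals $J\subset[0,T]$ of length at most $1$, we set
\begin{align*}
\|z\|_{\cX(T)}&=\sup_J\big(\|z\|_{L^\infty(J;L^2)}+\|z\|_{L^q(J\times\R^N)}\big),\\
\|S\|_{\cY(T)}&=\sup_J\|S\|_{L^1(J;L^2)+L^{q'}(J\times\R^N)}.
\end{align*}
\item $d_{TV}$ is the largest difference between the probabilities that two laws give to a Borel set.
\end{itemize}

\section{General nonlinearities}\label{sec:general}

\subsection{The model}
Let $N\le3$.
\begin{itemize}
\item[(A1)] \emph{Nonlinearity.} $f(z)=f_0(|z|)z$ with $f_0$ real. As a map of $\R^2$, $f$ is $C^1$, $Df(0)=0$, and for some $1\le s<4/N$
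\[
|Df(z)-Df(z')|\le C(1+|z|+|z'|)^{s-1}|z-z'| .
\]
\item[(A2)] \emph{Solitary waves.} For $\mu$ near $\mu_0>0$ there is a positive radial solution $\eta_\mu$ of $(-\Delta+\mu)\eta_\mu=f(\eta_\mu)$, and $\mu\mapsto\eta_\mu$ is $C^1$ into the Schwartz space.
\item[(A3)] \emph{Stability.} The mass $m(\mu)=\frac12\|\eta_\mu\|^2$ satisfies $m'>0$. The operator $L=-\Delta+\mu-Df(\eta_\mu)$ satisfies $\la Lw,w\ra\ge c\|w\|_{H^1}^2$, uniformly for $\mu$ near $\mu_0$, for all $w$ orthogonal to the set
\[
\mathsf O=\{\eta_\mu,\ y_j\eta_\mu,\ i\partial_j\eta_\mu,\ i\partial_\mu\eta_\mu\ :\ 1\le j\le N\}.
\]
\end{itemize}
These assumptions hold for \eqref{eq:power}; see \cite{W,Kw} and \cite[Appendix D]{FGJS}. Under (A1), equation \eqref{eq:NLS} is globally well posed in $H^1$ and conserves mass and energy \cite{C}.

\subsection{The main theorems for general nonlinearities}

\begin{theorem}\label{th:4}
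Theorems \ref{th:1}--\ref{th:3} hold with \eqref{eq:power} replaced by (A1)--(A3).
\end{theorem}

The limit theorems follow from a quantitative comparison with the classical particle
\begin{equation}\label{eq:cl}
\dot{\tilde X}=\tilde v,\qquad \dot{\tilde v}=-2\lambda\nabla V(\tilde X),\qquad(\tilde X,\tilde v)(0)=(0,v_0).
\end{equation}
Set
\[
\ell=\log^2(1/\lambda),\qquad \tau=\log^3(1/\lambda),\qquad \sT=M\tau\quad(M\in\mathbb N).
\]
Let $\cZ=\R^N\times S^{N-1}$, $\pi(x,v)=(x,v/|v|)$ and $z_0=\pi(0,v_0)$. We sample the two motions:
\[
\Gamma=\big(\pi(ha(n\tau/h),v(n\tau/h))\big)_{n=1}^M,\qquad
\tilde\Gamma=\big(\pi(\tilde X(n\tau),\tilde v(n\tau))\big)_{n=1}^M .
\]
To a sequence $\mathbf z=(z_n)_{n=1}^M\in\cZ^M$, with $z_n=(x_n,e_n)$, we attach the segments
\[
\sigma_n=\{x_n+t|v_0|e_n:0\le t\le\tau\},\qquad 0\le n<M .
\]
We call $\mathbf z$ \emph{sparse} if $|x_n|<2|v_0|\sT$ for all $n$, and if each $\sigma_n$ contains a point $y_n$ at distance greater than $\ell$ from the endpoints of $\sigma_n$ and from all other $\sigma_k$. The sparse sequences form an open set $\cS$.

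\begin{theorem}\label{th:5}
Let $N\in\{2,3\}$ and $v_0\ne0$. Assume (A1)--(A3), (B1), (B2) and \eqref{eq:data}, and put $\delta=\ep/h$. If $\lambda>0$ is small, $\lambda^{-1}\le\sT\le\lambda^{-3}$ and $\delta\sT^2\le1$, then
\[
d_{TV}(\mathrm{law}\,\Gamma,\mathrm{law}\,\tilde\Gamma)\le\bP(\tilde\Gamma\notin\cS)+\lambda+C\tau^C\delta^2\sT^4 .
\]
\end{theorem}

From now on (A1)--(A3) are assumed.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Zero modes and skew-orthogonal decomposition}
Define $\mu=\mu_0+O(\ep)$ by $m(\mu)=\frac12\|\psi_0\|^2$, and write $\eta=\eta_\mu$. The equation for $\eta$ gives
\begin{equation}\label{eq:zero}
L\partial_j\eta=0,\qquad L(iy_j\eta)=-2i\partial_j\eta,\qquad L\partial_\mu\eta=-\eta .
\end{equation}
By the implicit function theorem, as in \cite{FGJS}, there are $C^1$ parameters $(a,v,\gamma)$ for which \eqref{eq:dec} holds with
\begin{equation}\label{eq:orth}
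\la w,y_j\eta\ra=\la w,i\partial_j\eta\ra=\la w,i\partial_\mu\eta\ra=0,
\end{equation}
as long as $\|w\|$ stays small. The relevant Jacobian is invertible by \eqref{eq:pair} below. The initial parameters depend only on $\psi_0$, and $|a(0)|+|v(0)-v_0|+\|w(0)\|_{H^1}\lesssim\ep$. Conservation of mass gives
\begin{equation}\label{eq:mass}
\la w,\eta\ra=-\tfrac12\|w\|^2 .
\end{equation}

\subsection{The quasiparticle number}
By (A3), for a large fixed $k_0$ the symmetric operator
\[
\tL=L+k_0\sum_{o\in\mathsf O}\la o,\cdot\ra\,o
\]
satisfies $\la\tL z,z\ra\ge c\|z\|_{H^1}^2$ for all $z\in H^1$. Write $\tL=H_0-B$, with $H_0=-\Delta+\mu$. Then $\la y\ra^kB\la y\ra^k$ is bounded on $L^2$ for every $k$. From $\tL^{-1}=H_0^{-1}+H_0^{-1}B\tL^{-1}$ we get
\begin{equation}\label{eq:Linv}
\|\la y\ra^2\tL^{-1}z\|_{H^2}\lesssim\|\la y\ra^2z\| .
\end{equation}

\begin{lemma}\label{lm:Q}
There is a symmetric operator $K$ such that, with $Q=1+K$,
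\begin{gather}
\|\la y\ra^2Kz\|_{H^{7/4}}\lesssim\|z\|,\qquad \la Qz,z\ra\ge c\|z\|^2\qquad(z\in L^2),\label{eq:K}\\
\la Qz,i\tL z\ra=0\qquad(z\in H^1).\label{eq:cons}
\end{gather}
\end{lemma}

\begin{proof}
Let $\widehat L=-i\tL i=H_0-\widehat B$, where $\widehat B=-iBi$. This operator is symmetric and coercive. For real $r$ we have $\la(\widehat L+ir)z,z\ra=\la\widehat Lz,z\ra$. So $G_r=(\widehat L+ir)^{-1}$ exists and is bounded uniformly in $r$, by the Lax--Milgram lemma. A Neumann series for large $|r|$ improves this to $\|G_r\|\lesssim\la r\ra^{-1}$.

Put $G_r^0=(H_0+ir)^{-1}$ and
\[
K=\frac1\pi\int_\R(G_r-G_r^0)\,dr=\frac1\pi\int_\R G_r^0\widehat BG_r\,dr .
\]
The symbol $(|k|^2+\mu+ir)^{-1}$ and its first two derivatives in $k$ are $O(\la k\ra^{-7/4}\la r\ra^{-1/8})$. Hence $\|\la y\ra^2G_r^0\widehat BG_rz\|_{H^{7/4}}\lesssim\la r\ra^{-9/8}\|z\|$. This proves the first bound in \eqref{eq:K}, and shows that $K$ is compact. It is symmetric because $G_r^*=G_{-r}$.

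As $n\to\infty$, $\pi^{-1}\int_{-n}^nG_r^0\,dr=\frac2\pi\arctan(nH_0^{-1})$ tends strongly to $1$. So $Q$ is the strong limit of $\pi^{-1}\int_{-n}^nG_r\,dr$. For $z\ne0$ we have $\la G_rz,z\ra=\la\widehat LG_rz,G_rz\ra>0$. Thus $Q$ is a strictly positive compact perturbation of the identity, and it is therefore coercive. The constant is uniform because $K$ is norm continuous in $\mu$.

Finally, let $A=-i\tL$. Then $G_r=-i(A+r)^{-1}$, and for $z\in H^2$
\[
\la G_rAz,z\ra+\la G_rz,Az\ra=-\la\tL(A+r)^{-1}z,z\ra+\la(A+r)^{-1}z,\tL z\ra=0 .
\]
Integration in $r$ gives \eqref{eq:cons} on $H^2$. It extends to $H^1$, on which $Q$ is bounded.
\end{proof}

\section{Long-time dynamics}\label{sec:long}

\subsection{Reparametrized equations of motion}
Put $X=ha$ and $\bc=(\alpha,\beta,\nu)$, where
\begin{gather*}
\alpha=\dot a-v,\qquad \beta=\tfrac12\dot v+\lambda h\nabla V(X),\\
\nu=\dot\gamma-\tfrac12v\cdot\dot a+\tfrac14|v|^2+\lambda V(X)-\mu .
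\end{gather*}
Define
\begin{gather*}
\cD_\bc=i\alpha\cdot\nabla+\beta\cdot y+\nu,\qquad \cN(w)=f(\eta+w)-f(\eta)-Df(\eta)w,\\
\cR=\lambda\big(V(X+hy)-V(X)-hy\cdot\nabla V(X)\big).
\end{gather*}
Note that $|\partial_X^k\cR|\lesssim\lambda h^2|y|^2$ for $|k|\le2$, and that $|\nabla_y\cR|\lesssim\lambda h$. Substituting \eqref{eq:dec} into \eqref{eq:NLS} gives
\begin{equation}\label{eq:w}
i\partial_tw=Lw+(\cD_\bc+\cR)(\eta+w)-\cN(w).
\end{equation}
We have
\begin{equation}\label{eq:pair}
\la\cD_\bc\eta,iy_j\eta\ra=-m\alpha_j,\qquad\la\cD_\bc\eta,\partial_j\eta\ra=-m\beta_j,\qquad\la\cD_\bc\eta,\partial_\mu\eta\ra=m'\nu .
\end{equation}
Let $\zeta$ run over the functions $iy_j\eta,\ \partial_j\eta,\ \partial_\mu\eta$. Define $\bc^0(X)$ by requiring $\la(\cD_{\bc^0}+\cR)\eta,\zeta\ra=0$ for all these $\zeta$. Then
\begin{equation}\label{eq:c0}
\alpha^0=0,\qquad\beta^0=O(\lambda h^3),\qquad\nu^0=O(\lambda h^2).
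\end{equation}
The bound on $\beta^0$ holds because the quadratic Taylor term of $\cR$ is even. By \eqref{eq:orth}, $\la i\partial_tw,\zeta\ra=0$, and so
\begin{equation}\label{eq:mod}
\la\cD_{\bc-\bc^0}\eta,\zeta\ra=\la\cN(w),\zeta\ra-\la w,(\cD_\bc+\cR)\zeta\ra-\la w,L\zeta\ra .
\end{equation}
By \eqref{eq:zero}--\eqref{eq:mass}, $\la w,L\zeta\ra$ equals $0$ or $\frac12\|w\|^2$. For the same reason \eqref{eq:w} can be written as
\begin{equation}\label{eq:w2}
i\partial_tw=(\tL+\cD_\bc+\cR)w-\cN(w)+F(X)+G,
\end{equation}
where
\[
F(X)=(\cD_{\bc^0}+\cR)\eta,\qquad G=\cD_{\bc-\bc^0}\eta+\tfrac{k_0}2\|w\|^2\eta .
\]

\subsection{Control of the fluctuation}

\begin{lemma}\label{lm:lin}
Suppose that $|\bc|\le C_1\ep$ on $[0,T]$, and that $z\in C([0,T];H^1)$ solves $i\partial_tz=(\tL+\cD_\bc+\cR)z+S$. There are $c,C>0$, depending on $C_1$, such that if $T\le c/\ep$ then
\[
\|z\|_{\cX(T)}\le C\big(\|z(0)\|+(1+T)\|S\|_{\cY(T)}\big).
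\]
\end{lemma}

\begin{proof}
The function $Z(x,t)=e^{i(\gamma+v\cdot y/2)}z(y,t)$ solves
\[
i\partial_tZ=(-\Delta+\lambda V(hx))Z+e^{i(\gamma+v\cdot y/2)}(S-Bz).
\]
Both $\lambda V(hx)$ and $B$ are bounded on $L^2$. So Strichartz estimates on unit intervals \cite{C} give
\begin{equation}\label{eq:str}
\|z\|_{\cX(T)}\lesssim\sup_{[0,T]}\|z\|+\|S\|_{\cY(T)} .
\end{equation}
The operator $\cD_\bc+\cR$ is symmetric and complex-linear, so it does not change $\|z\|^2$. Together with \eqref{eq:cons}, this gives
\[
\tfrac12\partial_t\la Qz,z\ra=\la z,(\cD_\bc+\cR)iKz\ra-\la iS,Qz\ra .
\]
To justify the identity, differentiate $\|z\|^2=\|Z\|^2$ using the equation for $Z$. The term $\la Kz,z\ra$ can be differentiated directly, since $\la y\ra^2K$ maps $L^2$ into $H^1$.

By \eqref{eq:K}, the first term on the right is $O((|\bc|+h^2)\|z\|^2)=O(\ep\|z\|^2)$. Also $K$ maps $L^2$ into $L^2\cap L^\infty$, so $\|Qz\|_{\cX}\lesssim\|z\|_{\cX}$. Integrating in time and using the coercivity of $Q$, we obtain
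\[
\sup_{[0,T]}\|z\|^2\lesssim\|z(0)\|^2+\ep T\sup_{[0,T]}\|z\|^2+(1+T)\|S\|_{\cY(T)}\|z\|_{\cX(T)} .
\]
For $\ep T$ small, this and \eqref{eq:str} prove the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}
We use a continuity argument. Assume that on $[0,T]$, with $T\le c/\ep$,
\begin{equation}\label{eq:boot}
\|w\|_{\cX(T)}\le A\ep,\qquad\|w\|_{H^1}\le\ep^{1/3},\qquad|v|^2\le|v_0|^2+8C_V+1 .
\end{equation}
We choose $A$ first, then $c$, then $h_0$. Constants that depend on $A$ are marked by a subscript.

\emph{Step 1: the nonlinear terms.} Let $W=|w|+|w|^s$. By (A1), $|\cN(w)|\lesssim W|w|$. The Gagliardo--Nirenberg inequality gives $\||w|^s\|\lesssim\|w\|^{s-\vartheta}\|w\|_{H^1}^\vartheta$, with $\vartheta=N(s-1)/2$. Here $s-2\vartheta/3\ge1$, because $N\le3$. Moreover $W\le2\ep(1+|w/\ep|^{4/N})$, and $1/q'=(1+4/N)/q$. Hence, for every $z$,
\begin{equation}\label{eq:W}
\|W(t)\|\le C_A\ep,\qquad\|Wz\|_{\cY(T)}\le C_A\ep\|z\|_{\cX(T)} .
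\end{equation}
Now \eqref{eq:pair} and \eqref{eq:mod} give $|\bc-\bc^0|\le C_A(\ep^2+\ep|\bc|)$. For small $h$ it follows that
\begin{equation}\label{eq:cbd}
|\bc-\bc^0|\le C_A\ep^2,\qquad|\bc|\le C_1\ep,
\end{equation}
with $C_1$ independent of $A$. With \eqref{eq:c0}, this yields the stated equations for $a,v,\gamma$. They imply
\[
\partial_t\big(\tfrac12|v|^2+2\lambda V(X)\big)=O_A(\ep^2+h^3).
\]
The total change of this quantity on $[0,T]$ is $O_A(h)$, which improves the third bound in \eqref{eq:boot}.

\emph{Step 2: the $L^2$ bound.} Define the correctors
\[
w_1=-\tL^{-1}F(X),\qquad w_2=\tL^{-1}(ih\,v\cdot\nabla_Xw_1).
\]
By \eqref{eq:Linv}, $\|\la y\ra^2\partial_X^kw_1\|_{H^2}\lesssim h^2$ for $|k|\le2$. Since $|\dot X|+|\dot v|\lesssim h$, we have $\|\partial_tw_2\|\lesssim h^4\le\ep^2$. By \eqref{eq:w2}, $z=w-w_1-w_2$ solves the equation of Lemma \ref{lm:lin} with
\[
S=(\cD_\bc+\cR)(w_1+w_2)-\cN(w)+G-ih\alpha\cdot\nabla_Xw_1-i\partial_tw_2 .
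\]
By \eqref{eq:W} and \eqref{eq:cbd}, $\|S\|_{\cY(T)}\le C_A\ep^2$. Therefore
\[
\|w\|_{\cX(T)}\le C_2\ep+C_A(1+T)\ep^2,
\]
with $C_2$ independent of $A$. Taking $A$ large, with $A\ge4C_2$, and then $c$ small improves the first bound in \eqref{eq:boot}. From now on $A$ is fixed.

\emph{Step 3: the $H^1$ bound.} Let $u=\eta+w$, and let $\mathcal E$ be the action functional, whose gradient is $H_0u-f(u)$. The balance laws for energy and momentum give (see \cite[Section 4.2 and Appendix B]{AS})
\[
\partial_t\mathcal E(u)=\la\nabla u,-i(\beta+\nabla\cR)u\ra .
\]
We expand the right side in $w$. The term of order zero vanishes. The linear term containing $\beta$ vanishes by \eqref{eq:orth}. The other linear term is
\[
\la w,i(2\nabla\cR\cdot\nabla\eta+\eta\Delta\cR)\ra=-\la w,L(i\cR\eta)\ra .
\]
The quadratic term is $O((\lambda h+\ep^2)\ep\|w\|_{H^1})$. On the other hand, by \eqref{eq:w} and $h^2\le\ep$,
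\[
\partial_t\la w,\cR\eta\ra=\la w,L(i\cR\eta)\ra+O(\lambda h\ep^2).
\]
Here we used that the real function $(\beta\cdot y+\nu+\cR)\eta$ is orthogonal to $i\cR\eta$. So $\mathcal C=\mathcal E(u)-\mathcal E(\eta)+\la w,\cR\eta\ra$ satisfies
\[
|\partial_t\mathcal C|\lesssim(\lambda h+\ep^2)\,\ep\,(\|w\|_{H^1}+\ep).
\]
Taylor's formula gives $\mathcal C=\frac12\|\nabla w\|^2+O(\ep^2+\|w\|_{H^1}^3)$. Hence $n(t)=\sup_{[0,t]}\|w\|_{H^1}$ obeys
\[
n^2\lesssim\ep^2+(1+\lambda ht)\,\ep\,(n+\ep).
\]
It follows that $n\lesssim\ep(1+\lambda ht)\lesssim h\le\ep^{1/2}$. This improves the second bound in \eqref{eq:boot} and completes the proof. \qed

\subsection{Dependence on the potential}
Consider two potentials $V,V'$ as in Theorem \ref{th:1}, with the same $\psi_0$. Primes now refer to the second solution. Put
\[
\rho(t)=\|V-V'\|_{C^4}+\sup_{[0,t]}\big(|X-X'|+|v-v'|\big).
\]
The next estimate shows that, once the paths are given, there is no exponential instability.

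\begin{proposition}\label{pr:lip}
After decreasing $c$, we have for $0\le t\le c/\ep$
\[
|\alpha-\alpha'|+|\beta-\beta'|\lesssim\big(\ep^2(1+t)(1+\lambda ht)+\lambda h^3\big)\rho(t).
\]
\end{proposition}

\begin{proof}
Let $\theta=e^{i(v'-v)\cdot y/2}$ and $d=w-\theta w'$. Then $d(0)=0$ and $|\theta-1|\le\rho|y|$. Therefore
\[
\|\la y\ra^{-1}(w-w')\|\lesssim\|d\|+\ep\rho,\qquad\big|\|w\|^2-\|w'\|^2\big|\lesssim\ep\|d\| .
\]
By (A1), $|\cN(w)-\cN(w')|\lesssim(W+W')|w-w'|$. We also have
\[
|\cR-\cR'|\lesssim h^2|y|^2\rho,\qquad|\nu^0-\nu^{0\prime}|\lesssim h^2\rho,\qquad|\beta^0-\beta^{0\prime}|\lesssim\lambda h^3\rho .
\]
Subtracting the two versions of \eqref{eq:mod}, using \eqref{eq:W}, and absorbing a term $\ep|\bc-\bc'|$, we find
\begin{equation}\label{eq:cdiff}
|\bc-\bc'|\lesssim\ep(\|d\|+\rho),\qquad|\alpha-\alpha'|+|\beta-\beta'|\lesssim\ep\|d\|+(\ep^2+\lambda h^3)\rho .
\end{equation}

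It remains to estimate $d$. A direct computation gives
\[
e^{iv\cdot y/2}(i\partial_t-H_0-\cD_\bc-\cR)e^{-iv\cdot y/2}=i\partial_t+\Delta-i\dot a\cdot\nabla-\dot\gamma-\lambda V(X+hy).
\]
Using this for both solutions in \eqref{eq:w2}, we obtain
\[
i\partial_td=(\tL+\cD_\bc+\cR)d+S_1+S_2+S_3+S_4,
\]
where
\begin{align*}
S_1&=e^{-iv\cdot y/2}\big[i(\dot a-\dot a')\cdot\nabla+\dot\gamma-\dot\gamma'\\
&\hspace{7em}+\lambda V(X+hy)-\lambda V'(X'+hy)\big]e^{iv'\cdot y/2}w',\\
S_2&=\theta Bw'-B\theta w'+F+G-\theta(F'+G'),\\
S_3&=\cN(\theta w')-\cN(w),\qquad S_4=\theta\cN(w')-\cN(\theta w').
\end{align*}
The velocities are bounded, so $|\dot a-\dot a'|+|\dot\gamma-\dot\gamma'|\lesssim\rho+|\bc-\bc'|$. By \eqref{eq:wbd} and \eqref{eq:cdiff},
\[
\|S_1\|\lesssim\ep(1+\lambda ht)\rho+\ep\|d\| .
\]
Since $B$, $F$ and $G$ are localized, $\|S_2\|\lesssim\ep(\|d\|+\rho)$. Next, $|S_3|\lesssim(W+W')|d|$, so $\|S_3\|_{\cY}\lesssim\ep\|d\|_{\cX}$ by \eqref{eq:W}.

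By gauge covariance, $\theta\cN(w')$ is $\cN(\theta w')$ with $\eta$ replaced by $\theta\eta$. Thus
\[
S_4=\int_0^1\big[Df(\theta\eta+r\theta w')-Df(\eta+r\theta w')-Df(\theta\eta)+Df(\eta)\big]\theta w'\,dr .
\]
So $|S_4|\lesssim|\theta-1|\eta W'\lesssim\rho W'$, and $\|S_4\|\lesssim\ep\rho$.

Lemma \ref{lm:lin} now gives
\[
\|d\|_{\cX(t)}\lesssim(1+t)\,\ep\,\big(\|d\|_{\cX(t)}+(1+\lambda ht)\rho(t)\big).
\]
For small $c$ the first term on the right is absorbed. Inserting the result into \eqref{eq:cdiff} proves the proposition.
\end{proof}

\section{Limit theorems at polynomially small coupling}\label{sec:limit}

In Sections \ref{sec:sample}--\ref{sec:TV} we work under the hypotheses of Theorem \ref{th:5}. We write $A\preceq B$ for $A\le C\tau^CB$, and we put
\[
\Theta=\delta^2\lambda\sT .
\]
We may assume that $\tau^C\delta^2\sT^4$ is small for a large fixed $C$, since the theorem is trivial otherwise. Note that $h\le\delta\le\lambda^2$ and $\sT/h\le\lambda/\ep$. So Section \ref{sec:long} applies up to time $\sT/h$. The parameters of the soliton are measurable in the potential, by continuous dependence.

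\subsection{The sampled dynamics}\label{sec:sample}
From now on time is macroscopic: $t$ stands for $h$ times the original time. The pair $Y=(X,v)$ solves
\[
\dot Y=(v,-2\lambda\nabla V(X))+g,\qquad g=(\alpha,2\beta/h).
\]
For $t\le\sT$, Theorem \ref{th:1} and Proposition \ref{pr:lip} give
\begin{equation}\label{eq:g}
|Y(0)-(0,v_0)|\lesssim\Theta,\qquad|g|\lesssim\Theta/\sT,\qquad|g-g'|\lesssim\Theta\sT\rho(t).
\end{equation}

Let $\varphi_V^t$ be the classical flow. Put $H_V(x,v)=\frac12|v|^2+2\lambda V(x)$ and $E_V=H_V(0,v_0)$, and define
\[
\iota_V(x,e)=\big(x,\sqrt{2E_V-4\lambda V(x)}\,e\big),\qquad\Phi_V=\pi\circ\varphi_V^\tau\circ\iota_V:\cZ\to\cZ .
\]
Then $\tilde\Gamma$ is the orbit of $z_0$ under $\Phi_V$.

Since $\lambda\tau^2\le1$, a linear system with matrix $\left(\begin{smallmatrix}0&1\\O(\lambda)&0\end{smallmatrix}\right)$ has a propagator of norm $O(\tau)$ over times at most $\tau$. All estimates on a single step below follow from this fact and Duhamel's formula. In particular, $\Phi_V(z)$ is Lipschitz in $(z,V)$ with constant $\preceq1$.

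\begin{lemma}\label{lm:r}
Write $\Gamma=(z_n)$ and $r_n=z_{n+1}-\Phi_V(z_n)\in\R^{2N}$ for $0\le n<M$. For two potentials $V,V'$, put $\sd_n=\|V-V'\|_{C^4}+\max_{k\le n}|z_k-z_k'|$. Then
\[
|r_n|\preceq\Theta,\qquad|r_n-r_n'|\preceq\Theta\sT^2\sd_n .
\]
\end{lemma}

\begin{proof}
The energy defect $I=H_V(Y)-E_V$ satisfies $\dot I=\nabla H_V(Y)\cdot g$. By \eqref{eq:g}, $|I|\lesssim\Theta$ and $|I-I'|\lesssim\Theta\sT^2\rho(t)$.

Let $b_n=Y(n\tau)-\iota_Vz_n$. For $n\ge1$, $b_n$ is $I(n\tau)$ times a smooth function of $I(n\tau)$, $e_n$ and $E_V-2\lambda V(x_n)$. The vector $b_0$ does not depend on $V$. Hence
\[
|b_n|\lesssim\Theta,\qquad|b_n-b_n'|\lesssim\Theta\sT^2\rho(n\tau).
\]
We estimate $Y-Y'$ separately on each step $[k\tau,(k+1)\tau]$, $k\le n$, starting from $Y(k\tau)=\iota_Vz_k+b_k$. This gives
\[
\rho((n+1)\tau)\preceq\sd_n+\Theta\sT^2\rho((n+1)\tau).
\]
The last term can be absorbed, so $\rho((n+1)\tau)\preceq\sd_n$.

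On the $n$th step put $P(t)=\varphi_V^{t-n\tau}\iota_Vz_n$ and $U=Y-P$. Then $\dot U=A(t)U+g$ and $U(n\tau)=b_n$. The matrix $A$ has the form above, and $|A-A'|+|P-P'|\preceq\sd_n$. Therefore $|U|\preceq\Theta$ and $|U-U'|\preceq\Theta\sT^2\sd_n$. The lemma follows, because $r_n=\pi(P+U)-\pi(P)$ at time $(n+1)\tau$.
\end{proof}

\subsection{Absorbing the errors into the medium}
For a line $y+\R e$ and a function $U\in C_c^\infty$, define
\[
\fm_{y,e}(U)=\int_\R(U,\ \nabla_\perp U,\ r\nabla_\perp U)(y+re)\,dr\ \in\ \R\times e^\perp\times e^\perp\cong\R^{2N-1},
\]
where $\nabla_\perp$ is the component of the gradient orthogonal to $e$. The following lemma is proved in Appendix A.

\begin{lemma}\label{lm:scat}
For small $\lambda$, the following holds with probability at least $1-\lambda$. For all $|y|\le\lambda^{-4}$ and $e\in S^{N-1}$ there are $2N-1$ points $p_j\in B(y,\ell/2)$ such that the matrix with columns $\fm_{y,e}(\phi(\cdot-p_j))$ has an inverse of norm at most $C\ell$.
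\end{lemma}

Fix such a configuration $\{p_j\}$. Fix also $V_0$ and the strengths $\xi_j$ with $|p_j|>4|v_0|\sT$. The remaining strengths form a vector $\xi$ that is uniform on $\Omega_0=[-1,1]^D$, where $D\lesssim\sT^N$. We use the supremum norm for $\xi$, and we write $V_\xi$ and $\Phi_\xi$ for $\xi\in[-2,2]^D$. Then $\|V_\xi-V_{\xi'}\|_{C^4}\lesssim|\xi-\xi'|$.

By Lemma \ref{lm:r}, $r_n$ is a Lipschitz function on the set
\[
\{(z_1(\xi),\dots,z_n(\xi),\xi):\xi\in\Omega_0\}.
\]
Extend each component by McShane's formula, and then truncate it. This gives a function $\bar r_n$ on $\cZ^n\times\R^D$ with $|\bar r_n|\preceq\Theta$ and $\mathrm{Lip}\,\bar r_n\preceq\Theta\sT^2$. For an arbitrary $\mathbf z\in\cZ^M$, set
\[
\Psi_n(\mathbf z,\xi)=\pi\big(\Phi_\xi(z_n)+\bar r_n(z_1,\dots,z_n,\xi)\big).
\]
The sampled path of the soliton is then determined by the recursion $z_{n+1}=\Psi_n(\mathbf z,\xi)$.

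\begin{lemma}\label{lm:change}
For each $\mathbf z\in\cS$ there is a map $k:\Omega_0\to\R^D$, with values in a coordinate subspace of dimension $(2N-1)M$, such that
\begin{equation}\label{eq:match}
\Psi_n(\mathbf z,\xi+k(\xi))=\Phi_\xi(z_n),\qquad0\le n<M .
\end{equation}
Uniformly in $\mathbf z$, we have $|k|\le k_*\preceq\delta^2\sT$ and $\mathrm{Lip}\,k\preceq\delta^2\sT^3$.
\end{lemma}

\begin{proof}
Let $y_n\in\sigma_n$ be the points in the definition of sparseness. Let $J_n$ be the set of indices that Lemma \ref{lm:scat} provides for $(y_n,e_n)$. These sets are disjoint. For small $\lambda$, the scatterers in $J_n$ are supported in $B(y_n,\ell-1)$.

For every $\xi\in[-2,2]^D$, the classical arc of duration $\tau$ issued from $\iota_{V_\xi}z_l$ stays within $O(\lambda\tau^2)$ of $\sigma_l$. Hence the strengths in $J_n$ do not affect $\Phi_\xi(z_l)$ for $l\ne n$. They do not affect $V_\xi(0)$ or $V_\xi(x_n)$ either.

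Near $e=e_n$ we use the chart $\mathsf p_n(x,e)=(x,\,e-(e\cdot e_n)e_n)\in\R^N\times e_n^\perp$. Vary the potential in the direction $U=\sum_{j\in J_n}k_j\phi(\cdot-p_j)$. The derivative of the endpoint of the $n$th arc is
\[
-2\lambda\int_0^\tau(\tau-t,\ 1)\,\nabla U(x_n+t|v_0|e_n)\,dt+O(\lambda^2\tau^C|k|).
\]
The function $U$ vanishes near both ends of $\sigma_n$. Write $\fm_{y_n,e_n}(U)=(\fm_0,\fm_1,\fm_2)$ and $y_n=x_n+t_n|v_0|e_n$. Up to the factor $-2\lambda|v_0|^{-2}$, the leading variations of the longitudinal position, the transverse position and the direction are
\[
\fm_0,\qquad|v_0|(\tau-t_n)\fm_1-\fm_2,\qquad\fm_1 .
\]
So the derivative of $\mathsf p_n\Phi_\xi(z_n)$ in the variables $J_n$ is $\lambda(\Lambda_n+O(\lambda\tau^C))$. Here $\Lambda_n$ does not depend on $\xi$, and $\|\Lambda_n^{-1}\|\preceq1$. The second derivatives of $\mathsf p_n\Phi_\xi(z_n)$ in $\xi$ have norm $\preceq\lambda$.

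For $\theta=(\theta_n)_{n<M}$ with $\theta_n\in\R^N\times e_n^\perp$, let $k[\theta]$ equal $\Lambda_n^{-1}\theta_n$ on $J_n$ and $0$ elsewhere. We have shown that
\[
\mathsf p_n\Phi_{\xi+k[\theta]}(z_n)-\mathsf p_n\Phi_\xi(z_n)=\lambda\theta_n+\lambda\mathcal G_n(\xi,\theta_n),
\]
where $\mathcal G_n(\xi,0)=0$, $|\partial_\theta\mathcal G_n|\preceq\lambda$ and $|\partial_\xi\mathcal G_n|\preceq|\theta_n|$. The function
\[
\mathcal H_n(\xi)=\mathsf p_n\Psi_n(\mathbf z,\xi)-\mathsf p_n\Phi_\xi(z_n)
\]
has size $\preceq\Theta$ and Lipschitz constant $\preceq\Theta\sT^2$. Equation \eqref{eq:match} is equivalent to
\[
\theta_n=-\mathcal G_n(\xi,\theta_n)-\lambda^{-1}\mathcal H_n(\xi+k[\theta]),\qquad0\le n<M .
\]
In the supremum norm, the right side is a contraction of a ball of radius $\preceq\Theta/\lambda=\delta^2\sT$, with constant $\preceq\lambda+\delta^2\sT^3$. On that ball its Lipschitz constant in $\xi$ is $\preceq\delta^2\sT^3$. The fixed point $\theta(\xi)$ gives the required map $k(\xi)=k[\theta(\xi)]$.
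\end{proof}

\subsection{Proof of Theorem \ref{th:5}}\label{sec:TV}
We keep the conditioning made above, and denote the conditional probability and expectation by $\bP'$ and $\bE'$. For $\varsigma>0$, let $q_\varsigma(z,\cdot)$ be the uniform probability density on the ball of radius $\varsigma$ about $z$ in $\cZ$. We define two noisy chains started at $z_0$. The chain $\Gamma^\varsigma$ draws $z_{n+1}$ from $q_\varsigma(\Psi_n(\mathbf z,\xi),\cdot)$, and $\tilde\Gamma^\varsigma$ draws it from $q_\varsigma(\Phi_\xi(z_n),\cdot)$. For fixed $h$ and $\lambda$ they converge uniformly to $\Gamma$ and $\tilde\Gamma$ as $\varsigma\to0$, because all the maps are Lipschitz. The density of $\Gamma^\varsigma$ is
\[
p_\varsigma(\mathbf z)=2^{-D}\int_{\Omega_0}\prod_{n<M}q_\varsigma(\Psi_n(\mathbf z,\xi),z_{n+1})\,d\xi .
\]

Fix $\mathbf z\in\cS$, and let $\Omega_1=[-1+k_*,1-k_*]^D$. The map $\xi\mapsto\xi+k(\xi)$ of Lemma \ref{lm:change} is injective and Lipschitz, and it sends $\Omega_1$ into $\Omega_0$. Almost everywhere, $Dk$ has at most $(2N-1)M$ nonzero eigenvalues, each of modulus at most $\mathrm{Lip}\,k$. So the Jacobian of the map is at least $1-\mathsf e$, with $\mathsf e\preceq\delta^2\sT^4$. The change of variables formula and \eqref{eq:match} give
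\[
p_\varsigma(\mathbf z)\ge(1-\mathsf e)\,2^{-D}\int_{\Omega_1}\prod_{n<M}q_\varsigma(\Phi_\xi(z_n),z_{n+1})\,d\xi\qquad(\mathbf z\in\cS).
\]
Moreover $\bP'(\xi\notin\Omega_1)\le Dk_*\preceq\delta^2\sT^{N+1}\le\delta^2\sT^4$.

Let $F:\cZ^M\to[0,1]$ be continuous and vanish outside $\cS$. Integrating the last inequality against $F$ and letting $\varsigma\to0$, we obtain
\[
\bE'F(\Gamma)\ge\bE'F(\tilde\Gamma)-C\tau^C\delta^2\sT^4 .
\]
Since $\cS$ is open, regularity of Borel measures extends this to indicator functions of Borel subsets of $\cS$. We now remove the conditioning and use Lemma \ref{lm:scat}. For every Borel set $A$,
\[
\bP(\Gamma\in A)\ge\bP(\tilde\Gamma\in A)-\bP(\tilde\Gamma\notin\cS)-\lambda-C\tau^C\delta^2\sT^4 .
\]
Applying this to $A$ and to its complement proves the theorem. \qed

\subsection{Proof of Theorems \ref{th:2} and \ref{th:3}}
We use three published facts about the classical particle \eqref{eq:cl} under (B1).
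\begin{itemize}
\item[(C1)] For $N\ge2$, the process $(\lambda^2\tilde X(t/\lambda^2),\tilde v(t/\lambda^2))$ converges in law to $(\underline X,\underline v)$, in the topology of locally uniform convergence. See \cite{KP} for $N\ge3$ and \cite[Theorem 2.1]{KR1} for $N=2$.
\item[(C2)] For $N=3$ and small $b>0$, the conclusion of Theorem \ref{th:3} holds with $(\tilde X,\tilde v)(t/\lambda^{2+2b})$ in place of $(ha,v)(t/(h\lambda^{2+2b}))$. See \cite[Section 2, Theorem 2.7]{KR2}.
\item[(C3)] For $N=3$ there are $C,b_1>0$ such that, for $T\ge1$ and small $\lambda$, with probability at least $1-CT\lambda^{2b_1}$,
\[
|\tilde X(t)-\tilde X(t')|\ge\min\big(\tfrac12|v_0||t-t'|,\ \lambda^{-1}\big)\qquad(0\le t,t'\le T\lambda^{-2}).
\]
\end{itemize}
Fact (C3) is a consequence of the stopping time estimate \cite[Theorem 3.6]{KR2}, in which the small parameter is $\lambda^2$. Before that stopping time, the direction of motion varies by $o(1)$ over any two consecutive intervals of a time mesh. In addition, the current position stays outside a tube around the part of the path that precedes these two intervals, and in our units the tube has radius at least $\lambda^{-1}$.

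These facts imply the next lemma, which is proved in Appendix B.

\begin{lemma}\label{lm:sparse}
Let $T>0$ and $M=\lceil T\lambda^{-2-2b}/\tau\rceil$. If $N\in\{2,3\}$ and $b=0$, or if $N=3$ and $0<b<b_1$, then $\bP(\tilde\Gamma\notin\cS)\to0$ as $\lambda\to0$.
\end{lemma}

Take $b=0$ for Theorem \ref{th:2}. For Theorem \ref{th:3}, take $0<b<\min(\kappa/4,1/2,b_1)$, small enough for (C2). Choose $M$ as in Lemma \ref{lm:sparse}. In the regime \eqref{eq:regime} we have $\delta=\lambda^{4+\kappa}$, so
\[
\tau^C\delta^2\sT^4\lesssim\tau^C\lambda^{2\kappa-8b}\longrightarrow0 .
\]
By Theorem \ref{th:5} and Lemma \ref{lm:sparse}, $d_{TV}(\mathrm{law}\,\Gamma,\mathrm{law}\,\tilde\Gamma)\to0$.

For both the soliton and the classical particle, on $[n\tau,(n+1)\tau]$ the position is within $O(\tau)$ of $x_n$, and the velocity is within $O(\lambda\tau)$ of $|v_0|e_n$. After rescaling, each process is therefore uniformly within $o(1)$ of the piecewise linear interpolation of its samples $(\lambda^{2+b}x_n,|v_0|e_n)$. So (C1) implies Theorem \ref{th:2}, and (C2) implies Theorem \ref{th:3}. Only (A1)--(A3) were used, so Theorem \ref{th:4} is proved as well. \qed

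\section{Appendix A: Scatterers along every line}

\begin{proof}[Proof of Lemma \ref{lm:scat}]
Fix $e$. For $x\in e^\perp$ put $\phi_k(x)=\int r^k\phi(x+re)\,dr$, $k=0,1$. By (B2) we have $\phi_0\not\equiv0$. For $p=re-x$,
\[
\fm_{0,e}(\phi(\cdot-p))=\big(\phi_0,\ \nabla\phi_0,\ r\nabla\phi_0+\nabla\phi_1\big)(x).
\]
We claim that these vectors span $\R^{2N-1}$, even if $r$ is restricted to a half-line. Suppose that a real vector $(c_0,c_1,c_2)$ is orthogonal to all of them. The coefficient of $r$ gives $c_2\cdot\nabla\phi_0=0$. Since $\phi_0$ has compact support, $c_2=0$. Then $(c_0+ic_1\cdot k)\widehat\phi_0(k)=0$ for all $k\in e^\perp$, which forces $c_0=0$ and $c_1=0$.

We can therefore choose points $p^1(e),\dots,p^{2N-1}(e)$, at mutual distances greater than $r_0+2$, whose vectors form a basis. By continuity and compactness of the sphere, we may do this with constants $r_1\in(0,1)$ and $L_1$ independent of $e$, such that $|p^i(e)|\le L_1$ and the following holds. If $|e'-e|\le r_1$ and $|\tilde p^i-p^i(e)|\le3r_1$, then the matrix with columns $\fm_{0,e'}(\phi(\cdot-\tilde p^i))$ has an inverse of norm $O(1)$.

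Let $L_2=2L_1+r_0+3$, and fix $(y,e)$. For integers $0\le k\le\ell/(4L_2)$, let $A_k$ be the event that each of the balls $B(y+kL_2e+p^i(e),r_1)$, $1\le i\le2N-1$, contains a point of the process. All these balls are more than $r_0$ apart. By stationarity, each of them is occupied with the same positive probability. Hence the probability that no $A_k$ occurs is at most $e^{-c\ell}$.

If $A_k$ occurs, the conclusion of the lemma holds for every $(y',e')$ with $|y'-y|\le r_1$ and $|e'-e|\le r_1/\ell$. Indeed, the matrix based at $y'+kL_2e'$ has an inverse of norm $O(1)$. Moving the base point to $y'$ multiplies it by a unipotent matrix whose inverse has norm $O(\ell)$. A net of at most $\lambda^{-C}$ pairs $(y,e)$ covers the required range, and $\lambda^{-C}e^{-c\ell}\le\lambda$ for small $\lambda$.
\end{proof}

\section{Appendix B: Sparseness of the classical path}

\begin{proof}[Proof of Lemma \ref{lm:sparse}]
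Say that the path has property $(P_K)$ if the set
\[
\mathcal B=\big\{t\le\sT:\ |\tilde X(t)-\tilde X(t')|\le2\ell\ \text{ for some }t'\le\sT\text{ with }|t-t'|>K\ell\big\}
\]
is covered by $K$ intervals of length $K\ell$. For fixed $K$ and small $\lambda$, $(P_K)$ implies $\tilde\Gamma\in\cS$. To see this, recall that $\tau/\ell\to\infty$. So each step contains a time $t\notin\mathcal B$ at distance more than $(K+2/|v_0|)\ell$ from both ends of the step. Each arc is within $o(1)$ of its segment, so the point of $\sigma_n$ that corresponds to $t$ can serve as $y_n$. The bound on $|x_n|$ follows from conservation of energy.

For $N=3$, (C3) shows that $\mathcal B$ is empty when $K>4/|v_0|$, with probability $1-O(\lambda^{2b_1-2b})$. This settles the three-dimensional cases.

Let $N=2$ and $b=0$. We first study the limit process on $[0,T+1]$. The matrix $D(v)$ is smooth, and by (B1) it is positive definite on $v^\perp$ \cite[Section 2.3]{KR1}. The first two brackets of the angular derivative with $v\cdot\nabla_x$ span the spatial directions. By H\"ormander's theorem \cite{H}, $(\underline X,\underline v)$ has a smooth transition density on $\R^2\times\{|v|=|v_0|\}$. By translation invariance and compactness, this density is bounded for times in $[\varsigma,T+1]$, for each $\varsigma>0$.

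We claim that almost surely there is no pair $t\ne t'$ with $\underline X(t)=\underline X(t')$ and $\underline v(t)=\pm\underline v(t')$. The process $\underline v$ is almost surely $\frac13$-H\"older. So it suffices to treat $|t-t'|\ge2\varsigma$, on the event that the H\"older norm is at most a given constant. On a time grid of mesh $r$, such a pair produces two grid times at which the positions differ by $O(r)$ and the velocities agree, up to sign, to within $O(r^{1/3})$. By the Markov property and the bound on the density, this has probability $O(r^{-2}\cdot r^2\cdot r^{1/3})$, which tends to $0$ with $r$. The claim follows.

Since $\underline v$ is continuous and does not vanish, there are no self-intersections with $|t-t'|$ small. The others are transversal, hence isolated, hence finite in number.

Take any sequence $\lambda\to0$. By (C1) and Skorokhod's theorem, we may assume that the rescaled classical paths converge almost surely in $C^1$ to $\underline X$. Fix such a realization, and consider three kinds of pairs $(t,t')$.
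\begin{itemize}
\item If $|t-t'|\le\varsigma\lambda^{-2}$, with $\varsigma$ small, then $|\tilde X(t)-\tilde X(t')|\ge\frac12|v_0||t-t'|$.
\item Suppose that $\lambda^2(t,t')$ lies in a small square around one of the finitely many crossing pairs. On this square the differential of $(t,t')\mapsto\tilde X(t)-\tilde X(t')$ is close to a fixed invertible matrix. So the pairs in it with $|\tilde X(t)-\tilde X(t')|\le2\ell$ form a set of diameter $O(\ell)$.
\item For all remaining pairs, $|\tilde X(t)-\tilde X(t')|\ge c\lambda^{-2}$.
\end{itemize}
Thus $(P_K)$ holds for some finite random $K$ and all small $\lambda$ in the sequence. Hence $\tilde\Gamma\in\cS$ eventually, almost surely, and $\bP(\tilde\Gamma\notin\cS)\to0$.
\end{proof}

\end{document}
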